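\documentclass{revtex4}
\usepackage{amsmath}
\begin{document}
\newcommand{\Li}{{\rm Li}_2}
\newcommand{\bT}{{\bf T}}
\newcommand{\bt}{{\bf t}}
\newcommand{\bk}{{\bf k}}

\title{NLO spectator and annihilation contributions in the pQCD approach:\\
cancellation of the Glauber divergence and the twist-2 spectator kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The NLO corrections to the hard-spectator and annihilation diagrams of $B\to M_2M_3$ decays are studied in the pQCD approach. The one-loop Glauber divergences previously attributed to them are shown to cancel for each LO diagram, for any two-parton spin projection and with the parton transverse momenta retained. The missing NLO spectator kernel is then obtained at twist 2 and leading power, as the known collinear kernel plus new closed-form terms. It is infrared finite, gauge invariant and exact in the momentum fractions of both light mesons. A real soft divergence prevents its extension to exact $k_T$ dependence with on-shell partons. The finite part of the annihilation kernel is not obtained.
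\end{abstract}

\maketitle

\section{INTRODUCTION}

Tests of the standard model with charmless decays $B\to M_2M_3$ are limited by our knowledge of the matrix elements $\langle M_2M_3|O_i|B\rangle$. These can be computed in QCD factorization \cite{bbns}, in soft-collinear effective theory \cite{scet}, or in the perturbative QCD (pQCD) approach \cite{pqcd}, which keeps the parton transverse momenta $k_T$.

Xiao \cite{xiao} divided the next-to-leading order (NLO) diagrams of the pQCD approach into four classes: (I) vertex corrections, quark loops and chromo-magnetic penguins; (II) corrections to the form factors; (III) corrections to the hard-spectator diagrams; and (IV) corrections to the annihilation diagrams. Only class I was known at that time \cite{lms}. Class II \cite{ff} and the scalar form factor in the factorizable part of class IV \cite{scalar} have been calculated since; see Ref.~\cite{review} for the status.

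For class III and the rest of class IV, no $k_T$-factorization kernel has been given, to our knowledge. The existing analyses find a residual imaginary infrared divergence, called the Glauber divergence, which cannot be absorbed into the wave functions \cite{lm1,lm2,liann}. It has been exponentiated into nonperturbative phases, which are fitted to the $B\to\pi\pi$ and $\pi K$ data \cite{lm2,llx}. In collinear factorization, on the other hand, the one-loop spectator kernel is known and is finite \cite{bj,kp}.

In this paper we show that the Glauber divergence also cancels at nonzero $k_T$, in both classes, and we locate the origin of the earlier result. We then derive the NLO spectator kernel of the pQCD approach. The cancellation rests on color transparency \cite{bjorken,bbns}. The kernel uses the loop results of Refs.~\cite{bj,jet,dwz} as input. The idea of relating the two factorizations through the small-$b$ expansion of the wave function was used for $B\to\gamma\ell\nu$ by Ma and Wang \cite{mw}.

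\section{OUTLINE OF THE FRAMEWORK}

Let $M_2$ be the emitted meson and $M_3$ the one which absorbs the spectator. With $Q=M_B$, their momenta are $P_2=\frac{Q}{\sqrt2}(1,0,{\bf 0}_T)$ and $P_3=\frac{Q}{\sqrt2}(0,1,{\bf 0}_T)$. The anti-quarks in $B$, $M_2$ and $M_3$ have momenta $k_j$, momentum fractions $x_j$ and transverse momenta $\bk_j$, for $j=1,2,3$. We write
\begin{equation}
\bar x=1-x,\qquad \omega=x_1Q,\qquad a=\frac{\alpha_sC_F}{2\pi},\qquad
L=\ln\frac{\mu^2b^2e^{2\gamma_E}}{4},
\end{equation}
where $b$ is conjugate to $k_T$. ``Leading power'' means the first term of the expansion in $x_1\sim\Lambda/Q$ at fixed $x_2$ and $x_3$, taken before the convolutions.

Class II and the vertex corrections of class I are included in the pQCD approach as a $B\to M_3$ form factor times a vertex kernel. We define the spectator amplitude as the emission amplitude, without penguin contractions, minus this product. This is also the definition of Ref.~\cite{bj}, and it avoids double counting. For $(V-A)(V-A)$ operators and flavor non-singlet mesons at twist 2,
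\begin{equation}
{\cal A}_i=i\hat f_Bf_2f_3\,\frac{\pi\alpha_sC_F}{N_c^2}
\int\prod_{j=1}^3dx_j\,d^2\bk_j\;\Phi_B\Phi_2\Phi_3\,
\left[c_i\,h^{(0)}+a\,h_i^{(1)}\right].
\label{eq:fact}
\end{equation}
Here $\hat f_B$ is the static decay constant. The label $i=2$ means that the operator creates the partons of $M_2$ as a color singlet, and $i=1$ denotes the crossed color contraction. Thus $c_1=1$ and $c_2=0$.

Two published results enter the calculation of $h_i^{(1)}$.
\begin{enumerate}
\item {\it The collinear kernel.} When the wave functions $\Phi$ are replaced by the $\overline{\rm MS}$ distribution amplitudes $\phi_+$, $\phi_2$ and $\phi_3$, the leading-power amplitude through $O(\alpha_s^2)$ is given by Eq.~(\ref{eq:fact}) without $\bk_j$ integrals and with the bracket replaced by
\begin{equation}
\frac{c_i+aK_i}{x_1x_2x_3},\qquad
K_i=\frac{1}{2C_F}\left[x_2\,r_i(\bar x_2,\bar x_3)
+c_i\int_0^1d\tau\,j_\parallel(\tau;\bar x_3,\omega)\right].
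\label{eq:K}
\end{equation}
This is the content of Eqs.~(9)--(11), (36) and (37) of Ref.~\cite{bj}. The finite functions $r_{1,2}$ are given in its Eqs.~(38) and (39). The function $j_\parallel$ is the one-loop term of the jet function \cite{jet}, normalized by $J_\parallel(\tau;v,\omega)\propto\delta(\tau-\bar v)+\frac{\alpha_s}{4\pi}j_\parallel(\tau;v,\omega)$.

\item {\it The light-meson wave function.} We use the gauge-invariant wave function with light-like Wilson lines, divided by the square root of the soft factor \cite{jiliu,dwz}. At small $b$ it obeys $\Phi(x,b)=\phi(x)+a\int dy\,C(x,y,b)\phi(y)$. From Eq.~(35) of Ref.~\cite{dwz},
\begin{align}
C&=-L\,V_+(x,y)+U(x,y)+\delta(x-y)\left[-\frac{L^2}{2}
+L\left(\frac32+\ln\frac{\mu^2}{x\bar x\zeta}\right)-\frac{\pi^2}{12}\right],
\label{eq:C}\\
U&=\frac xy\,\theta(y-x)+\frac{\bar x}{\bar y}\,\theta(x-y),\qquad
V=U\left(1+\frac1{|x-y|}\right).
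\end{align}
The plus prescription is $\int dx\,V_+f=\int dx\,V\,[f(x)-f(y)]$. The rapidity scale $\zeta$ is positive for one direction of the Wilson lines and equals $-|\zeta|-i0$ for the other.
\end{enumerate}

We define $\Phi_B$ from the static-quark operator of $\phi_+$, with a transverse separation $b$ and the same Wilson lines and soft factor. The rapidity scales of the three mesons are called $\zeta_1$, $\zeta_2$ and $\zeta_3$.

\section{LO and NLO CONTRIBUTIONS}

At leading order (LO) there are two factorizable emission diagrams (a,b), two spectator diagrams (c,d) and four annihilation diagrams (e--h). We let the hard gluon attach to the quark of $M_2$ in (c) and to its anti-quark in (d). The twist-2 spectator kernel \cite{pqcd,ali} at leading power is $h^{(0)}=h_g(h_c+h_d)$, with
\begin{equation}
h_g=\frac{Q^2}{x_1x_3Q^2+|\bk_1-\bk_3|^2},\quad
h_c=\frac{\bar x_2Q^2}{\bk_2^2-\bar x_2x_3Q^2-i0},\quad
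h_d=\frac{-(x_2+x_3)Q^2}{\bk_2^2-x_2x_3Q^2-i0}.
\label{eq:LO}
\end{equation}
In the quark propagators we have dropped $x_1$, and also $\bk_1-\bk_3$, whose square is limited to $O(x_1Q^2)$ by $h_g$. At $\bk_j=0$ one has $h_c=-1/x_3$ and $h_d=1/x_2+1/x_3$, so that $h^{(0)}=1/(x_1x_2x_3)$, in agreement with Eq.~(\ref{eq:K}).

Our NLO results are as follows.
\begin{enumerate}
\item Take any one of the diagrams (a--h), with arbitrary external spinors and transverse momenta, at a point where its internal propagators are off shell. After projection on color-singlet mesons, the Glauber divergences from gluon exchange between different mesons add up to zero. Those within a meson belong to its wave function.

\item The twist-2, leading-power NLO spectator kernel is
\begin{equation}
h_i^{(1)}=\frac{K_i-c_i\left[\Delta_B+\Delta(x_3,\ell_g,\zeta_3)
+\Delta(x_2,\ell_q,\zeta_2)\right]}{x_1x_2x_3}-\frac{c_i\,\Omega}{x_1x_3^2},
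\label{eq:main}
\end{equation}
where
\begin{align}
\ell_g&=\ln\frac{x_1x_3Q^2}{\mu^2},\qquad
\ell_q=\ln\frac{x_2x_3Q^2}{\mu^2}-i\pi,\\
\Delta_B&=-\frac{\ell_g^2}{2}+\ell_g\ln\frac{x_1^2\zeta_1}{\mu^2}-\frac{\pi^2}{4},
\label{eq:DB}\\
\Delta(x,\ell,\zeta)&=-\frac{\ell^2}{2}+\ell\ln\frac{x^2\bar x\zeta}{\mu^2}
+\Li(\bar x)-\frac{5\pi^2}{12},
\label{eq:D}\\
\Omega&=\ln\frac{x_2}{\bar x_2}\left[\ln\frac{x_2\bar x_2\zeta_2}{x_3Q^2}+i\pi-\frac32\right]
+\Li(\bar x_2)-\Li(x_2)+\frac{\ln x_2}{2\bar x_2}-\frac{\ln\bar x_2}{2x_2}.
\label{eq:Om}
\end{align}
The usual pQCD denominators are restored by $1/(x_1x_2x_3)\to h_g(h_c+h_d)$ and $-1/(x_1x_3^2)\to h_gh_c$. At fixed $x_{2,3}$ this changes Eq.~(\ref{eq:fact}) only by power corrections and terms of order $\alpha_s^3$.

\item For on-shell partons with exact $k_T$ dependence, the one-loop spectator amplitude has a real, power-suppressed soft divergence which the two-parton wave functions do not absorb. Result 2 therefore has no on-shell extension that is exact in $k_T$.
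\end{enumerate}
Results 1 and 3 are derived in Sec.~\ref{sec:ir}, and result 2 in Sec.~\ref{sec:kernel}.

\section{INFRARED DIVERGENCES AT NLO}\label{sec:ir}

\subsection{Cancellation of the Glauber divergence}

Regard an LO diagram as a vector $|D\rangle$ in the color space of the six external partons, whose color charges are $\bT_m$. Let $\langle1|$ be the state in which all three mesons are singlets. For a meson $X$, let $\bt_X$ be the charge of its quark, and put $\eta_m=+1$ for a quark and $\eta_m=-1$ for an anti-quark. The total charge of each meson annihilates $\langle1|$, and charges of different partons commute. Hence
\begin{equation}
\langle1|\bT_m\cdot\bT_n=
\begin{cases}
-C_F\,\langle1|, & m\ne n\ \text{in the same meson},\\
\eta_m\eta_n\,\langle1|\bt_X\cdot\bt_Y, & m\in X,\ n\in Y,\ X\neq Y.
\end{cases}
\label{eq:color}
\end{equation}

Now add a gluon of momentum $l$ in Feynman gauge. A Glauber divergence $\int d^2l_T/l_T^2$ arises at $l^\pm\to0$ and $l_T\to0$, that is, at the point $l=0$. A collinear gluon with a finite momentum fraction has a nonzero eikonal denominator and gives no such term.

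The internal propagators of $D$ are regular at $l=0$. A singularity at this point needs three vanishing denominators, so the gluon must join two external legs $m$ and $n$. We may set $l=0$ in the numerator and in the other propagators, because the remainder has an extra power of $l$. The singular term is then $F_{mn}\,\bT_m\cdot\bT_n|D\rangle$, where $F_{mn}$ is proportional to $p_m\cdot p_n$ times the scalar triangle integral. Its three denominators are kept exact, so the Glauber region is included.

The imaginary part of the triangle is its two-particle cut. With a gluon mass $\lambda$, and $l_T^2$ the squared momentum transfer, this is the Coulomb phase
\begin{equation}
{\rm Im}\,F_{mn}=-\theta_{mn}\,\frac{\alpha_s}{2}\int_0\frac{dl_T^2}{l_T^2+\lambda^2}
+\text{finite}.
\label{eq:coulomb}
\end{equation}
Here $\theta_{mn}=1$ if both legs are incoming or both are outgoing, and $\theta_{mn}=0$ otherwise. The usual inverse relative velocity equals one, since at least one leg is massless. The coefficient of the divergence is therefore independent of all momenta, including the $\bk_j$.

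The only pairs from different mesons with $\theta_{mn}=1$ are the four $M_2$--$M_3$ pairs. By Eq.~(\ref{eq:color}),
\begin{equation}
\sum_{m<n}\theta_{mn}\langle1|\bT_m\cdot\bT_n|D\rangle
=-3C_F\langle1|D\rangle+(1-1-1+1)\,\langle1|\bt_2\cdot\bt_3|D\rangle
=-3C_F\langle1|D\rangle .
\label{eq:cancel}
\end{equation}
Each remaining factor $-C_F$ comes from the exchange between the two valence partons of one meson. The same exchange, with the same singularity at $l=0$, occurs in the wave function of that meson and is subtracted with it. The Wilson lines introduce no singularity at $l=0$, because they run in the same direction with opposite charges. This proves result 1.

The conclusion is unchanged if small virtualities $p_m^2=-\nu_m$ serve as the regulator. For two outgoing legs with $s_{mn}=2p_m\cdot p_n$, the singular part of the triangle is then the off-shell Sudakov logarithm
\begin{equation}
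F_{mn}=\frac{\alpha_s}{2\pi}\ln\frac{-s_{mn}-i0}{\nu_m}\,\ln\frac{-s_{mn}-i0}{\nu_n},
\qquad {\rm Im}\,F_{mn}=-\frac{\alpha_s}{2}\ln\frac{s_{mn}^2}{\nu_m\nu_n}.
\end{equation}
The regulators drop out of the imaginary part because $\sum\eta_m\eta_n\ln(\nu_m\nu_n)=0$ over the four pairs.

\subsection{Comparison with the earlier analysis}

Equations (15) and (17) of Ref.~\cite{lm2} give residual terms $\pm i\frac{\alpha_s}{\pi}C_F\int d^2l_T\,{\cal M}^{(0)}({\bf l}_T)/l_T^2$ for the two spectator diagrams, in conflict with Eq.~(\ref{eq:cancel}). We use the notation of that paper in this paragraph. Its Figs.~2(d) and 3(d) differ in whether the gluon leaves the quark or the anti-quark of $M_2$. A Glauber divergence is assigned to the first alone, because its $l^-$ integral has the additional range $0<l^-<k_2^-$ and so covers $l^-=0$. In this range, however, Eqs.~(5)--(9) of Ref.~\cite{lm2} place only one $l^+$ pole in the upper half plane. It comes from the hard quark propagator and lies at the large value $l^+\simeq k_1^+$. Closing the contour on this pole shows that the additional range has no singularity associated with $l=0$. The singularity of the valence-quark residue, which is the one retained there, is thus cancelled by the other residues in the lower half plane. The soft cancellation between the two graphs, noted in Ref.~\cite{lm2}, includes their imaginary parts.

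\subsection{The remaining soft divergence}

For generic on-shell momenta in $d=4-2\epsilon$, the infrared poles of the renormalized one-loop amplitude are $[\Gamma'/(4\epsilon^2)+\Gamma/(2\epsilon)]\,|{\cal A}^{(0)}\rangle$, where $\Gamma'=\partial\Gamma/\partial\ln\mu$ at fixed $\alpha_s$ \cite{ir}. With one massive leg,
\begin{equation}
\Gamma=\frac{\alpha_s}{\pi}\sum_{m<n}\bT_m\cdot\bT_n\,
\ln\frac{\mu_m\mu_n}{\mp2p_m\cdot p_n-i0}+\sum_m\gamma_m .
\end{equation}
The upper sign holds when $\theta_{mn}=1$. The $\gamma_m$ are real constants, and $\mu_m=\mu$ except for the $b$ quark, for which $\mu_m=m_b$. Let $p_X$ and $\bar p_X$ be the quark and anti-quark momenta in $X$. Equation (\ref{eq:color}) gives
\begin{equation}
\langle1|\Gamma=\sum_X\gamma_X\langle1|
-\frac{\alpha_s}{\pi}\sum_{X<Y}\ln R_{XY}\,\langle1|\bt_X\cdot\bt_Y,\qquad
R_{XY}=\frac{(p_X\cdot p_Y)(\bar p_X\cdot\bar p_Y)}{(p_X\cdot\bar p_Y)(\bar p_X\cdot p_Y)},
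\label{eq:R}
\end{equation}
where the number $\gamma_X$ depends only on the momenta in $X$. This describes all one-loop poles of the emission and annihilation amplitudes. The cross ratios are positive, which confirms result 1. They equal one when the partons in each light meson are parallel.

To prove result 3, take the operator $i=2$, with flavors that allow only the emission diagrams. The $M_2$ pair is a singlet in (a,b) and an octet in (c,d). Thus only (a,b) survive the projection $\langle1|$, while only (c,d) survive $\langle1|\bt_X\cdot\bt_2$. The color factor of (c,d) is
\begin{equation}
\kappa=N_c^{-3/2}\,{\rm Tr}(T^aT^b)\,{\rm Tr}(T^aT^b)=\frac{N_c^2-1}{4N_c^{3/2}}
\end{equation}
for $X=M_3$, and $-\kappa$ for $X=B$. The pole which connects $M_2$ to the other mesons is therefore
\begin{equation}
-\frac{\alpha_s}{2\pi\epsilon}\,\kappa\,(\hat D_c+\hat D_d)\,\ln\frac{R_{23}}{R_{B2}},
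\label{eq:pole}
\end{equation}
where $\hat D$ denotes a diagram without its color factor. The sum $\hat D_c+\hat D_d$ is nonzero, since its collinear limit is proportional to $1/(x_1x_2x_3)$. At $\bk_3=0$ we have $R_{23}=1$, whereas
\begin{equation}
\ln R_{B2}=-\frac{\bk_1\cdot\bk_2}{x_2\bar x_2}
\left(\frac1{k_1\cdot P_2}+\frac1{p_b\cdot P_2}\right)+O(\bk_2^2).
\end{equation}
This is nonzero, and of order $\Lambda/Q$ for $k_T\sim\Lambda$.

The wave-function subtractions for this operator are built on (a,b), in which $M_2$ comes from a local current. At fixed total momentum of $M_2$, they are finite sums of products of a function of the $M_2$ partons and a function of the other partons. The terms $\gamma_X$ in Eq.~(\ref{eq:R}) give contributions of the same form. Equation (\ref{eq:pole}) is not of this form, because it has the propagator pole $(k_2+k_3-k_1)^2=0$, whose position in $k_2$ moves with $k_1$. It is therefore not cancelled, which proves result 3.

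\section{THE NLO SPECTATOR KERNEL}\label{sec:kernel}

We match on partons that are on shell and acquire their transverse momenta by gluon exchange \cite{nl}. This avoids the gauge dependence reported for off-shell matching \cite{fmw}. Insert $\Phi_X=\phi_X+a\,C_X\otimes\phi_X$ into Eq.~(\ref{eq:fact}). Since the $k_T$ and collinear formulas describe the same amplitude, comparison with Eq.~(\ref{eq:K}) gives
\begin{equation}
h_i^{(1)}=\frac{K_i}{x_1x_2x_3}-c_i\sum_{X=B,2,3}h^{(0)}\otimes C_X .
\label{eq:match}
\end{equation}
The convolution runs over both $x$ and $b$. The functions $K_i$ and $C_X$ are gauge invariant and free of infrared poles. It remains to find $C_B$ and to evaluate the three convolutions.

\subsection{The $B$ meson wave function at small $b$}

The one-loop graphs of $\Phi_B$ and $\phi_+$ differ by a factor $e^{i{\bf l}\cdot{\bf b}}$ whenever transverse momentum is transferred between the two ends of the operator. Three graphs have this factor. One is the exchange between the two quarks. It is ultraviolet finite \cite{ln}, so its contribution to $\Phi_B-\phi_+$ vanishes as $b\to0$.

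In the other two graphs, the gluon joins the light or the heavy parton to the Wilson line at the opposite end. Let $\omega'$ be the incoming spectator momentum, $\rho=|\omega-\omega'|$, and $\delta_r$ the imaginary rapidity regulator of the Wilson lines. Taking the gluon pole in the light-cone integral, their contribution to $\Phi_B-\phi_+$ is
\begin{equation}
\frac{a}{\rho+\delta_r}\,(\mu^2e^{\gamma_E})^\epsilon\int\frac{d^{2-2\epsilon}{\bf l}}{\pi^{1-\epsilon}}
\left(e^{i{\bf l}\cdot{\bf b}}-1\right)
\left[\frac{\omega}{\omega'}\frac{\theta(\omega'-\omega)}{{\bf l}^2}
+\frac{\theta(\omega-\omega')}{{\bf l}^2+\rho^2}\right].
\end{equation}
The factor $h_g$ restricts $b^2$ to $O(1/(\omega x_3Q))$, so that $\rho^2b^2=O(x_1)$. At leading power both transverse integrals then equal $e^{\epsilon\gamma_E}\Gamma(-\epsilon)(\mu^2b^2/4)^\epsilon=-1/\epsilon-L+O(\epsilon)$. For $\delta_r\to0$ their coefficient is
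\begin{equation}
\frac{(\omega/\omega')\,\theta(\omega'-\omega)+\theta(\omega-\omega')}{\rho+\delta_r}
=V_B(\omega,\omega')+2\ln\frac{\omega}{\delta_r}\;\delta(\omega-\omega'),
\label{eq:VB}
\end{equation}
which defines the plus distribution $V_B$, with $\int d\omega'\,V_B=0$.

The pole is removed by the $\overline{\rm MS}$ counterterms. The soft factor is the same as for a light meson, Eq.~(34) of Ref.~\cite{dwz}. It adds $-L^2/2-\pi^2/12$ and trades $\delta_r$ for the rapidity scale. We obtain
\begin{equation}
C_B=-L\,V_B(\omega,\omega')+\delta(\omega-\omega')
\left[-\frac{L^2}{2}+L\ln\frac{\mu^2}{x_1^2\zeta_1}-\frac{\pi^2}{12}\right].
\label{eq:CB}
\end{equation}
As a check, $aV_B$ is the nonlocal part of the kernel for $d\phi_+/d\ln\mu^2$ \cite{ln}. It cancels in $d\Phi_B/d\ln\mu^2$, as it must at $b\ne0$. The corresponding relation for Wilson lines off the light cone was given in Ref.~\cite{mw}.

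\subsection{Transverse integrals}

Each factor in Eq.~(\ref{eq:LO}) is its collinear value times $m^2/(\bk^2+m^2)$, with $m^2=x_1x_3Q^2$, $-\bar x_2x_3Q^2-i0$ and $-x_2x_3Q^2-i0$, respectively. In $b$ space this factor acts as the average
\begin{equation}
\langle f\rangle=m^2\int_0^\infty b\,db\,K_0(mb)\,f(b),
\end{equation}
continued analytically for negative $m^2$. From $\int_0^\infty dt\,t^{1+2s}K_0(t)=4^s\Gamma^2(1+s)$ we get $\langle e^{sL}\rangle=e^{-s\ell}e^{2s\gamma_E}\Gamma^2(1+s)$, where $\ell=\ln(m^2/\mu^2)$. Hence
\begin{equation}
\langle1\rangle=1,\qquad\langle L\rangle=-\ell,\qquad\langle L^2\rangle=\ell^2+\frac{\pi^2}{3}.
\label{eq:avg}
\end{equation}
The local term of Eq.~(\ref{eq:C}) averages to
\begin{equation}
\sigma(y,\ell)=-\frac{\ell^2}{2}+\ell\left(\ln\frac{y\bar y\zeta}{\mu^2}-\frac32\right)-\frac{\pi^2}{4}.
\end{equation}

\subsection{Longitudinal integrals}

{\it The $B$ meson.} The averaged nonlocal term of Eq.~(\ref{eq:CB}) is integrated against $1/\omega$ and $(\ln\omega)/\omega$. For $|s|<1$, Eq.~(\ref{eq:VB}) gives
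\begin{equation}
\int_0^\infty d\omega\,\omega^{s-1}V_B(\omega,\omega')
=\omega'^{\,s-1}\int_0^1dt\,\frac{t^s+t^{-s}-2}{1-t}=O(s^2).
\end{equation}
Both integrals therefore vanish. Applying Eq.~(\ref{eq:avg}) to the local term yields $h^{(0)}\otimes C_B=\Delta_B/(x_1x_2x_3)$, with $\Delta_B$ as in Eq.~(\ref{eq:DB}).

{\it The meson $M_3$.} For $x<y$ we substitute $x=yt$, so that $V\,dx=[\,yt+t/(1-t)\,]\,dt$. For $x>y$ we use $V=1/(x-y)-x/\bar y$. The integrals needed for both light mesons are given below, with the two regions in separate brackets:
\begin{align}
I_0&=\int dx\,V_+\frac yx
=\left[1+\frac y2\right]+\left[\ln y+\frac{\bar y}{2}\right]=\frac32+\ln y,
\label{eq:I0}\\
I_1&=\int dx\,V_+\frac yx\ln\frac xy
=\left[-y-\frac{\pi^2}{6}\right]+\left[\Li(\bar y)+y+\frac{y\ln y}{\bar y}\right],\\
I_U&=\int dx\,U\,\frac yx=[\,y\,]+\left[-y-\frac{y\ln y}{\bar y}\right],\\
w(y)&=\int dx\,V_+\ln\frac xy
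=\left[1-\frac y4-\frac{\pi^2}{6}\right]
+\left[\frac{\ln^2y}{2}+\Li(\bar y)+\frac{\ln y}{2\bar y}+\frac{1+y}{4}\right].
\end{align}
In addition, $\int dx\,V_+=0$ and $\int dx\,U=1/2$.

In the $M_3$ convolution $\bk_2=0$, so $h_c+h_d=1/x_2$ does not depend on the integration variable $x$. The factor $h_g$ supplies $1/x$ and $\ell=\ell_g+\ln(x/y)$, with $y=x_3$. Therefore
\begin{equation}
x_1x_2x_3\;h^{(0)}\otimes C_3=\ell_gI_0+I_1+I_U+\sigma(x_3,\ell_g)=\Delta(x_3,\ell_g,\zeta_3),
\end{equation}
which is Eq.~(\ref{eq:D}).

{\it The meson $M_2$.} Now $h_g=1/(x_1x_3)$ and $y=x_2$. The term $1/x$ in the collinear value of $h_d$ gives $\Delta(x_2,\ell_q,\zeta_2)/x_2$ by the calculation just made. Its term $1/x_3$ gives $W(x_2)/x_3$, where
\begin{equation}
W(y)=w(y)+\frac12+\sigma(y,\ell_0+\ln y),\qquad \ell_0=\ln\frac{x_3Q^2}{\mu^2}-i\pi .
\end{equation}
Since $C(x,y,b)=C(\bar x,\bar y,b)$, the factor $h_c$ gives $-W(\bar x_2)/x_3$. The two differences are
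\begin{align}
w(y)-w(\bar y)&=\frac12\ln\frac y{\bar y}\,\ln(y\bar y)+\Li(\bar y)-\Li(y)
+\frac{\ln y}{2\bar y}-\frac{\ln\bar y}{2y},\\
\sigma(y,\ell_0+\ln y)-\sigma(\bar y,\ell_0+\ln\bar y)
&=\ln\frac y{\bar y}\left[\ln\frac{y\bar y\zeta_2}{\mu^2}-\ell_0-\frac12\ln(y\bar y)-\frac32\right].
\end{align}
Their sum is $\Omega$ of Eq.~(\ref{eq:Om}), so that
\begin{equation}
h^{(0)}\otimes C_2=\frac{\Delta(x_2,\ell_q,\zeta_2)}{x_1x_2x_3}+\frac{\Omega}{x_1x_3^2}.
\end{equation}
Inserting the three convolutions into Eq.~(\ref{eq:match}) gives Eq.~(\ref{eq:main}) and proves result 2.

\subsection{Checks}

The kernel $V_+$ annihilates the asymptotic distribution amplitude. This requires two integrals to vanish, and they do:
\begin{align}
\int_0^1dy\,\bar y\,(I_0\ln y+I_1)&=\frac74-\frac98-\frac38-\frac14=0,\\
6\int_0^1dy\,y\bar y\,w(y)&=\frac{19}{36}-\frac{37}{36}-\frac34+\frac54=0 .
\end{align}
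Furthermore, $\Omega$ is independent of $\mu$, and
\begin{equation}
\frac{\partial\Delta}{\partial\ln\mu^2}
=\left(\frac32+\ln\frac{\mu^2}{x\bar x\zeta}\right)-\left(\frac32+\ln x\right).
\end{equation}
The first bracket is the anomalous dimension of $\Phi$, and the second is the evolution of $\phi$ acting on $1/x$. Subtracting $\Delta$ thus gives $h_i^{(1)}$ the scale dependence required by Eq.~(\ref{eq:fact}).

\section{DISCUSSION AND SUMMARY}

Equation (\ref{eq:main}) has the following consequences.
\begin{enumerate}
\item The NLO strong phase is calculable. For positive $\zeta_j$,
\begin{equation}
x_1x_2x_3\,{\rm Im}\,h_i^{(1)}={\rm Im}\,K_i
+c_i\pi\left[\ln\frac{x_2\bar x_2\zeta_2}{x_3Q^2}-\frac{x_2}{x_3}\ln\frac{x_2}{\bar x_2}\right].
\end{equation}
The bracket cancels the phase that the on-shell quark propagators of the LO kernel produce from the perturbative $k_T$ tail of $\Phi_2$. That part of the LO pQCD phase depends on the scheme, through $\zeta_2$. The physical leading-power phase at this order comes from ${\rm Im}\,K_i$.

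\item The $b$ dependence of $\Phi_2$ upsets the cancellation of the $1/x_3$ terms between diagrams (c) and (d), and the term $\Omega$ restores it. Since $\Omega$ is odd under $x_2\leftrightarrow\bar x_2$, it drops out for an emitted pion but must be kept for an emitted kaon.

\item For $(V-A)(V+A)$ operators which create $M_2$ through the $V+A$ current, the LO kernel is Eq.~(\ref{eq:LO}) with $x_2\leftrightarrow\bar x_2$, up to a sign \cite{ali}. Our subtraction terms apply with the same replacement, and the collinear input is given in Ref.~\cite{bj2}.
\end{enumerate}

In summary, classes III and IV have no residual Glauber divergence at NLO. The fitted Glauber phases may still serve as a model of nonperturbative effects, but they do not follow from a one-loop divergence. The class III kernel is given at twist 2 and leading power by Eq.~(\ref{eq:main}), with no new nonperturbative parameter.

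Two parts of the program of Ref.~\cite{xiao} remain open: the twist-3 terms of class III and the finite part of the nonfactorizable class IV kernel. Both are power suppressed, and both have end-point divergences in the collinear limit, so the method of Sec.~\ref{sec:kernel} does not apply to them. We have made no numerical study of the branching ratios or CP asymmetries.

\end{document}
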